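\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cbar}{\overline{\mathbb C}}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\sol}{\mathcal S}
\newcommand{\zhat}{\hat z}
\newcommand{\fhat}{\hat f}
\newcommand{\that}{\hat\theta}
\newcommand{\parag}[1]{\medskip\noindent{\bfseries #1}}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Topology of the regular part for arbitrary quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the regular part of the natural extension of $z^2+c$ is
topologically rigid modulo combinatorics for every $c\in\C$, with no
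assumption on the critical orbit. We also determine which parameters,
neutral ones included, share the same regular part. The classification is
complete except for some pairs of distinct, combinatorially equivalent,
infinitely renormalizable maps. No such pair exists if the Mandelbrot set
is locally connected.
\end{abstract}

\section{Introduction and basic theory}

The backward orbits of a non-invertible map form a space on which the map
becomes invertible. Sullivan used this space to build a Riemann surface
lamination from an expanding circle map, and Lyubich and Minsky \cite{LM}
extended the construction to rational maps. For $f_c(z)=z^2+c$ it gives the
natural extension $\NN_c$ and, inside it, a union of Riemann surfaces $\RR_c$
called the regular part. One would like to know how much of $c$ the topology
of these spaces remembers. For tent maps the analogous question is Ingram's
conjecture, proved in \cite{BBS}.

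Cabrera \cite{C} showed that $\RR_c$ is constant on each hyperbolic component
up to orientation preserving homeomorphism, and that it distinguishes the
components. Cabrera and Kawahira \cite{CK1} showed that $\RR_c$ determines the
combinatorial class when $c$ is non-real and infinitely renormalizable with a
priori bounds. They also attribute the complex semi-hyperbolic case to
Cabrera. These arguments use the local compactness of $\RR_c$.

In this paper we treat all parameters. The conclusion of \cite{CK1} has to be
adjusted for this. For instance $\RR_{-3/4}$ turns out to be homeomorphic to
$\RR_0$, although the two maps have different rational laminations. Let $M$ be
the Mandelbrot set. If $f_c$ has a non-repelling cycle in $\C$ of exact period
$m$, let $W(c)$ be the unique hyperbolic component of period $m$ whose closure
contains $c$. We partition the parameter plane into the following
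\emph{types}:
\begin{enumerate}[(I)]
\item the set $\C\setminus M$;
\item for each hyperbolic component $W$, the parameters with $W(c)=W$ that
have no Siegel disk;
\item for each $W$, the parameters with $W(c)=W$ that have a Siegel disk;
\item the combinatorial classes of parameters in $M$ with only repelling
cycles.
\end{enumerate}
So a type (II) consists of $W$ and the parabolic and Cremer parameters on its
boundary, except that the root of a satellite component goes with its parent.

The Main Theorem (Theorem \ref{thm.main}) says that \emph{for all
$c,c'\in\C$, if there is an orientation preserving homeomorphism
$\RR_c\to\RR_{c'}$, then $c$ and $c'$ have the same type}. The Structure
Theorem (Theorem \ref{thm.structure}) gives the converse for all maps that are
not infinitely renormalizable, and for infinitely renormalizable maps whose
little Julia sets shrink. In particular the theorem of \cite{CK1} becomes an
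equivalence, and it holds for real parameters too. We do not prove the converse
for the remaining infinitely renormalizable maps. For them it would follow from
the local connectivity of $M$ (MLC).

From \cite{C,CK1} we take the plan of reducing a homeomorphism to an affine map
of the solenoid at infinity, as classified by Kwapisz \cite{Kw}, and of reading
ray portraits from periodic leaves. The new steps in the Main Theorem are a way
to recognize the end at infinity without local compactness, and a short
argument that removes the translation part of the affine map. The Structure
Theorem is a pull-back argument. Its infinitely renormalizable case is a
variant of the block decomposition of \cite{CK1}, and parabolic regular parts
were described earlier by Kawahira \cite{Ka} by means of pinching. Its Siegel
and Cremer cases use the preprints \cite{DLy,DLi}. Nothing else in the paper
depends on these preprints.

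\parag{Outline of this paper.}
The rest of this section collects the facts on quadratic maps that we use.
Section 2 introduces regular parts and locates the irregular points. Section 3
proves the Structure Theorem. Section 4 proves the Main Theorem, using only
Sections 1.1 and 2.1.

\subsection{Preliminaries}

We write $f=f_c$ and $f'=f_{c'}$. A prime marks the objects attached to $c'$.

\parag{Potentials and rays.}
Let $K$ and $J$ be the filled Julia set and the Julia set. Let $P$ be the
closure in $\C$ of $\{f^n(0):n\ge0\}$, and let $G$ be the Green function, so
that $G\circ f=2G$. For $c\in M$, a point outside $K$ is determined by its
external angle and its potential $G$. For $c,c'\in M$ we denote by $b$ the
conjugacy between the basins of infinity that preserves both. The two maps are
\emph{combinatorially equivalent} if they have the same rational lamination,
that is, if the same rational rays land together.

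\parag{Wakes.}
We need two facts about the parameter plane.
\begin{enumerate}[(W1)]
\item (Milnor \cite[Theorem 1.2, \S2, \S6]{Mi}.) Each ray portrait with at
least two rays per point has an open \emph{wake}, whose boundary meets $M$ in a
single parabolic parameter, its \emph{root}. The portrait is realized by a
repelling cycle exactly in the wake, and by a parabolic cycle exactly at the
root $c$. If this parabolic cycle has multiplier $1$, then $W(c)$ lies in the
wake and each point of the cycle has one repelling direction. Otherwise $W(c)$
lies outside the wake and exactly one ray lands along each repelling direction.
\item (Schleicher \cite{S2}, section on fibers and combinatorics.) Two
non-parabolic parameters of $M$ that lie in the same wakes are combinatorially
equivalent. If one of them lies in a hyperbolic component $W$, the other lies
in $\overline W$.
\end{enumerate}
A class of type (IV) is a single point if it is not infinitely renormalizable
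(Yoccoz, see \cite{H}). Under MLC all these classes are points \cite{S2}.

\parag{Ray graphs.}
A \emph{ray graph} $\Gamma$ is a finite union of rational rays and their
landing points, possibly empty, with the following properties. It satisfies
$f(\Gamma)\subset\Gamma$, it misses the critical orbit, and each of its landing
points is eventually mapped to a repelling cycle and receives at least two rays
of $\Gamma$. Then $f^{-1}(\Gamma)$ is a ray graph too. Ray graphs move
continuously under small perturbations of $c$ \cite[Appendix B]{GM}.

For $t>0$, the closures of the components of
$\C\setminus(\Gamma\cup\{G\ge t\})$ are closed Jordan disks, called
\emph{puzzle pieces}. Ray graphs $\Gamma$ for $f$ and $\Gamma'$ for $f'$
\emph{match} if they have the same angles and the same landing pattern. In that
case $b$ extends from $\Gamma\cup\{G\ge t\}$ to an orientation preserving
homeomorphism of $\C$. This sets up a correspondence between the pieces, and
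between the components of $\C\setminus\Gamma$ and $\C\setminus\Gamma'$.

\parag{Infinitely renormalizable maps.}
Let $f$ be infinitely renormalizable, with simple renormalizations of periods
$p_1<p_2<\cdots$. Let $K_k^j$, $j\in\Z/p_k$, be the little Julia sets of level
$k$, and put $J_\infty=\bigcap_k\bigcup_jK_k^j\supset P$. All cycles of $f$ are
repelling, and $J_\infty$ contains no periodic point \cite[Theorem 8.1]{Mc}.
Each $K_k^j$ is the intersection of a decreasing sequence of puzzle pieces
\cite[\S8]{Mi}.

We say that the little Julia sets \emph{shrink} if
$\max_j\operatorname{diam}K_k^j\to0$. A priori bounds imply this. Indeed, they
make $f^{p_k}$ at most two-to-one on a neighborhood of $K_k^j$ of width
comparable to $\operatorname{diam}K_k^j$, whereas the valence of $f^p$ on disks
of fixed radius centered in $J$ tends to infinity uniformly with $p$.

\section{Inverse limits and regular parts}

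\subsection{Plaques, leaves and the solenoid}

\parag{Regular parts.}
The \emph{natural extension} $\NN_c$ is the set of backward orbits
$\zhat=(z_0,z_{-1},\dots)$ of $f$ in $\Cbar$, with the product topology. The map
$f$ lifts to a homeomorphism $\fhat$ of $\NN_c$. We put $\pi_n(\zhat)=z_{-n}$
and $G(\zhat)=G(z_0)$. For $X\subset\Cbar$, let $\hat X$ be the set of backward
orbits that stay in $X$.

A point $\zhat$ is \emph{regular} if some $z_{-N}$ has a simply connected
neighborhood $U$ all of whose pull-backs along $\zhat$ are univalent. The
regular points form the subspace $\RR_c$. The point
$\hat\infty=(\infty,\infty,\dots)$ is irregular, and all other irregular points
lie in $\hat P$.

The backward orbits that follow the pull-backs of $U$ form a \emph{plaque}. It
is a connected component of $\pi_N^{-1}(U)$, and $\pi_N$ maps it
homeomorphically onto $U$. Hence the path components of $\RR_c$, called
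\emph{leaves}, are Riemann surfaces with the plaques as charts. A homeomorphism
between regular parts restricts to homeomorphisms between these surfaces. It is
\emph{orientation preserving} if all these restrictions are.

We shall use Fatou's \emph{Shrinking Lemma} (see \cite{LM}): if $g_n$ is a
univalent branch of $f^{-n}$ on a disk that is not contained in a periodic
Siegel disk, then the derivative of $g_n$ tends to $0$ locally uniformly.

\parag{The solenoid at infinity.}
Let $\sol$ be the group of backward orbits
$\that=(\theta_0,\theta_{-1},\dots)$ of the doubling map of $\R/\Z$. It is
compact and connected, and doubling is an automorphism of it. So the ring
$\Z[1/2]$ acts on $\sol$. The path components of $\sol$ are the cosets of
$\iota(\R)$, where $\iota(x)=(x,x/2,x/4,\dots)$, and each of them is dense.

For $c\in M$, external angles and potentials identify the open subset
$\{0<G<\infty\}$ of $\RR_c$ with $\sol\times(0,\infty)$. In these coordinates
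$\fhat(\that,t)=(2\that,2t)$. We call $\{\that\}\times(0,\infty)$ the \emph{ray}
$\that$.

\subsection{Irregular points}

Throughout, $\Delta$ denotes the union of the periodic Siegel disks of $f$. It
may be empty. We quote the following two estimates.

\begin{theorem}[{Dudko--Lyubich \cite[Theorem 1.3]{DLy}, Dudko--Lim
\cite[Theorem A(2b)]{DLi}}]\label{thm.DL}
There is a constant $C_0$ with the following property. Let $f$ have a fixed
Siegel disk $\Delta$ of bounded type, so that $\partial\Delta=P$ is a Jordan
curve through $0$. Then:
\begin{enumerate}[\rm(a)]
\item $f$ is injective on a closed $C_0$-quasidisk $Z\supset\overline\Delta$;
\item in the hyperbolic metric of $\C\setminus\overline\Delta$, the set
$-\overline\Delta\setminus\{0\}$ lies within distance $C_0$ of the geodesic
$\gamma$ from $\infty$ to $0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.angle}
There is $\delta>0$ such that, if $f$ has an irrationally neutral fixed point,
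then $|x+y|\ge\delta|x|$ for all $x,y\in P$.
\end{lemma}

\parag{Proof.}
Each $f_c^n(0)$ is continuous in $c$, so we may assume that the rotation number
has bounded type. In this proof distances are spherical, $|x|$ is the distance
to $0$, and $d(x)$ is the distance to $\overline\Delta$. The set
$\overline\Delta$ lies in the Euclidean disk of radius $2$ and has Euclidean
diameter at least $1/2$. So the distortion estimates for the simply connected
domain $\Cbar\setminus\overline\Delta$ hold with absolute constants. We must
show that $|x|=O(d(x))$ on $-\overline\Delta$.

By (a), $0\in\partial Z$. Take a uniformly quasiconformal map of $\C$ sending
the unit disk to $Z$ and $1$ to $0$. The image of $[1,\infty)$ is a curve
$\eta$ from $0$ to $\infty$ on which $|y|=O(d(y))$.

Each $x\in\gamma$ lies on a crosscut of $\Cbar\setminus\overline\Delta$ of
diameter $O(d(x))$ that separates the two ends of $\gamma$ \cite[\S4.5]{Po}.
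This crosscut meets $\eta$ at a point $y$, and $d(y)=O(d(x))$. Hence
$|x|\le|y|+O(d(x))=O(d(x))$. By Koebe's theorem the estimate persists at
bounded hyperbolic distance from $\gamma$, and (b) completes the proof. \QED

In the Cremer case, the connectivity in the next lemma is due to Childers
\cite{Ch}, and the irregularity of lifted local hedgehogs was proved in
\cite{CK2}.

\begin{lemma}\label{lem.neutral}
Let $f$ have an irrationally neutral fixed point $\alpha$. Then every point of
$\hat P$ is irregular, and $Q=P\cup\Delta$ is a full continuum that contains
$\alpha$ and is mapped homeomorphically onto itself.
\end{lemma}

\parag{Proof.}
We have $P\subset J$. By Ma\~n\'e's theorem \cite{Ma}, $0$ is recurrent and $P$
contains $\partial\Delta$, or $\alpha$ in the Cremer case. By Lemma
\ref{lem.angle}, $f$ is injective on $P$. So it is a homeomorphism of $P$ and
of $Q$.

Suppose that a point of $\hat P$ is regular. After a shift, we have
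$\zhat\in\hat P$ and univalent branches $g_n$ of $f^{-n}$ on a disk $D$ about
$z_0$, with $g_n(z_0)=z_{-n}$. For $n\ge1$ the branch $g_n$ omits $0$. By
Koebe's theorem there is a smaller disk $D_1$ about $z_0$ with
\[
|g_n(w)-z_{-n}|<\delta|z_{-n}|\qquad(w\in D_1,\ n\ge1).
\]
Choose $k\ge1$ with $w=f^k(0)\in D_1$. If $g_{n-1}(w)=f^{k-n+1}(0)$ for some
$1\le n\le k$, then $g_n(w)=\pm f^{k-n}(0)$, and Lemma \ref{lem.angle} excludes
the minus sign. By induction $g_k(w)=0$, a contradiction.

A bounded component of $\C\setminus P$ is a Fatou component with boundary in
$P$. If it is not $\Delta$, one of its forward images is $-\Delta$. Then $P$
contains both $\partial\Delta$ and $-\partial\Delta$, contrary to Lemma
\ref{lem.angle}. Hence $Q$ is full.

Let $Q^*$ be the component of $Q$ containing $\alpha$. It is invariant, so
$Q^*=Q$ as soon as $0\in Q^*$. Suppose $0\notin Q^*$. Then there is a Jordan
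domain $U\supset Q^*$ with $\partial U\cap Q=\emptyset$, such that $f$ and its
local inverse are univalent near $\overline U$. By P\'erez-Marco
\cite[Theorems 1 and 2]{PM}, there is a full continuum
$X=f(X)\subset\overline U$ that contains $\alpha$ and a point $x\in\partial U$.
Moreover, $f$ acts on the circle of prime ends of $X$ as an analytic
diffeomorphism with irrational rotation number.

Since $x\notin Q$, the Shrinking Lemma applies to the branches $g_n$ along the
backward orbit of $x$ in $X$. On a small disk about $x$ they are the iterates
of the local inverse of $f$. Take in this disk a crosscut $\sigma$ of
$\Cbar\setminus X$ joining two distinct prime ends. The crosscuts $g_n(\sigma)$
shrink to points, so the backward orbits of these two prime ends approach each
other. This is impossible, because the circle map is conjugate to a rotation by
Denjoy's theorem. \QED

\begin{proposition}\label{prop.core}
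Let $f$ have a non-repelling cycle in $\C$ of period $m$. We can label it
$\alpha_j$, $j\in\Z/m$, and find full continua $Q_j\subset K$, possibly points,
with $\alpha_j\in Q_j$, $0\in Q_0$ and $f(Q_j)\subset Q_{j+1}$, such that
$Q=\bigcup_jQ_j$ satisfies
\[
\RR_c=\bigl(\NN_c\setminus(\hat Q\cup\{\hat\infty\})\bigr)\sqcup\hat\Delta .
\]
If $\Delta\ne\emptyset$, then $Q=P\cup\Delta$.
\end{proposition}

\parag{Proof.}
Since $Q$ will contain $P$, we only have to show that the regular points of
$\hat Q$ are those of $\hat\Delta$.

Suppose that the cycle is attracting or parabolic. Then $0$ lies in a periodic
Fatou component, of period $k$ say. Join $0$ to $f^k(0)$ by a path $\sigma$ in
this component, and label the cycle so that $f^{nm}(0)\to\alpha_0$. The sets
$f^n(\sigma)$ converge uniformly to the cycle, so
\[
\{\alpha_j\}\cup\bigcup_{n\equiv j\ (\mathrm{mod}\ m)}f^n(\sigma)
\]
is a continuum. Let $Q_j$ be its union with its bounded complementary
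components. By the maximum principle, $f(Q_j)\subset Q_{j+1}$ and $f^n(Q)$
converges to the cycle. So $\hat Q$ is the lift of the cycle, which is
irregular by the Shrinking Lemma.

Suppose that the cycle is irrationally neutral. Then $f^m$ has a quadratic-like
restriction around $0$ that is hybrid equivalent to a quadratic polynomial with
an irrationally neutral fixed point \cite{DH,Mi}. Let $Q_0$ correspond to the
continuum of Lemma \ref{lem.neutral}, and put $Q_j=f^j(Q_0)$. For $0<j<m$ this
is a univalent pull-back of $Q_0$, so it is full. We have $Q=P\cup\Delta$ and
$\hat Q=\hat P\sqcup\hat\Delta$. A backward orbit in $P$ contains, as every
$m$-th term, a backward orbit of the quadratic-like map in its postcritical
set. It is therefore irregular by Lemma \ref{lem.neutral}. \QED

Note that $Q$ contains no repelling cycle, because the lift of such a cycle is
regular. For infinitely renormalizable $f$ we put
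\[
\RR_c^\circ=\NN_c\setminus(\hat J_\infty\cup\{\hat\infty\})\subset\RR_c .
\]

\begin{lemma}\label{lem.shrink}
If the little Julia sets shrink, then $\RR_c^\circ=\RR_c$.
\end{lemma}

\parag{Proof.}
Let $\zhat\in\hat J_\infty$ and let $U$ be a neighborhood of $z_{-N}$. For
large $k$, choose $j$ with $z_{-N-p_k}\in K_k^j$. Then
$z_{-N}\in K_k^j\subset U$. So the pull-back of $U$ by $f^{p_k}$ along $\zhat$
contains $K_k^j$, on which $f^{p_k}$ is not injective. \QED

\section{Structure Theorem}

In this section we construct homeomorphisms between regular parts of the same
type.

\begin{theorem}[{\bf Structure Theorem}]\label{thm.structure}
Let $c$ and $c'$ have the same type.
\begin{enumerate}
\item If $f_c$ is not infinitely renormalizable, there is an orientation
preserving homeomorphism $\RR_c\to\RR_{c'}$.
\item If $f_c$ is infinitely renormalizable, there is an orientation preserving
homeomorphism $\RR_c^\circ\to\RR_{c'}^\circ$. It is a homeomorphism
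$\RR_c\to\RR_{c'}$ when the little Julia sets of both maps shrink, in
particular when both have a priori bounds.
\end{enumerate}
\end{theorem}

For example, if $f_c$ has a parabolic or Cremer fixed point, then $\RR_c$ is
homeomorphic to $\RR_0\cong\sol\times\R$. Also, the regular part of a Siegel
map does not depend on the rotation number.

\subsection{Gluing along nests}

We first isolate the step common to all cases. Let $Q\subset\C$ be compact,
with $0\in Q$ and $f(Q)\subset Q$. A \emph{nest} for $Q$ is a sequence of
compact sets $Y_n\supset Q$ such that $f(Y_{n+1})\subset Y_n$, and such that
$f^i(Y_n)$ lies within distance $1/(n+1)$ of $Q$ for $0\le i\le n$. A backward
orbit then lies in $\hat Q$ if and only if $z_{-n}\in Y_n$ for all $n$.

\begin{proposition}\label{prop.glue}
Let $Y_n$ and $Y_n'$ be nests for $(f,Q)$ and $(f',Q')$. Let $\phi_n$ be
orientation preserving homeomorphisms of $\C$ with
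\[
\phi_n(Y_n)=Y_n',\qquad
f'\circ\phi_{n+1}=\phi_n\circ f\quad\text{on }\C\setminus f^{-1}(Y_n).
\]
Then there is an orientation preserving homeomorphism
\[
h:\NN_c\setminus(\hat Q\cup\{\hat\infty\})\longrightarrow
\NN_{c'}\setminus(\hat Q'\cup\{\hat\infty\})
\]
such that $\pi_n(h(\zhat))=\phi_n(z_{-n})$ whenever $z_{-n}\notin Y_n$.
\end{proposition}

\parag{Proof.}
If $z_{-n}\notin Y_n$, then $z_{-n-1}\notin f^{-1}(Y_n)\supset Y_{n+1}$ and
$f'(\phi_{n+1}(z_{-n-1}))=\phi_n(z_{-n})$. So the formula defines a backward
orbit $h(\zhat)\notin\hat Q'$, continuously on each open set
$\{z_{-n}\notin Y_n\}$. These sets cover the domain.

A point outside $Y_n$ has two preimages, and $\phi_{n+1}$ sends them to the two
preimages of its image under $\phi_n$. Hence the maps $\phi_n^{-1}$ satisfy the
same hypotheses, and they define the inverse of $h$. On small plaques $h$ is
given by some $\phi_n$, so it preserves orientation. \QED

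The maps $\phi_n$ will be built by lifting. Suppose that $\phi$ is a
homeomorphism of $\C$ with $\phi(c)=c'$ that equals $b$ near $\infty$. Then it
has a unique lift $\tilde\phi$, with $f'\circ\tilde\phi=\phi\circ f$, that
equals $b$ near $\infty$. This lift is an odd homeomorphism. By uniqueness of
path lifting:
\begin{equation}\label{eq.lift}
\parbox{.8\textwidth}{if $\phi=b$ on an unbounded segment of an external ray,
then $\tilde\phi=b$ on its two preimages.}
\end{equation}

\subsection{Proof of the Structure Theorem}

All maps of type (I) are quasiconformally conjugate on the sphere \cite{MS},
and a conjugacy lifts to the regular parts. For type (IV) without infinite
renormalization we have $c=c'$ by Yoccoz's theorem. We turn to the other cases.

\parag{Types (II) and (III): a separating graph.}
Let $W=W(c)=W(c')$ have period $m$, and take $Q_j$ and $Q'_j$ from Proposition
\ref{prop.core}. It suffices to treat two situations: neither parameter is the
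root of $W$; or $c$ is the root and $c'\in W$ is close to it. We first find a
ray graph $\Gamma_0$ that separates the points $\alpha_j$ from each other. For
$m=1$ we take the empty graph.

If $c$ is not the root, the multiplier is not $1$. So the rays fixed by $f^m$
land at repelling points. By Goldberg and Milnor \cite[Theorem 3.3]{GM}, each
region cut out by these rays contains at most one fixed point of $f^m$ that is
not one of their landing points. We let $\Gamma_0$ consist of those that do not
land alone, with their landing points.

If $c$ is the root, the cycle is parabolic. By the Orbit Separation Lemma
\cite{S1}, any two of its points are separated by two rational rays landing at
a common repelling periodic or preperiodic point. We let $\Gamma_0$ consist of
one such pair for any two points, with all forward images.

In both cases $\Gamma_0$ misses $Q$, because $Q$ is forward invariant and
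contains no repelling cycle. So $\Gamma_0$ is indeed a ray graph, and the $Q_j$
lie in distinct components of its complement. Put
$\Gamma=f^{-1}(\Gamma_0)\supset\Gamma_0$, and let $V_j$ be the component of
$\C\setminus\Gamma$ containing $Q_j$. For $j\ne0$, the component of
$\C\setminus\Gamma_0$ containing $Q_{j+1}$ is simply connected and misses
$c\in Q_1$. Its preimage therefore has two components, and so
\begin{equation}\label{eq.sep}
-Q_j\cap V_j=\emptyset\qquad(j\ne0).
\end{equation}

The graphs and the cycle move continuously with the parameter, and $0$ never
meets the graphs. This holds on the connected set $\overline W$ minus its root
in the first situation, and from $c$ to nearby points of $W$ in the second. So
$f'$ has a matching graph $\Gamma'$ with the same properties, and $V'_j$
corresponds to $V_j$.

\parag{Types (II) and (III): the homeomorphism.}
Since the $Q_j$ are full continua, we can choose a nest
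$Y_n=\bigsqcup_jY_{n,j}$ with the following properties. Each
$Y_{n,j}\subset V_j$ is a closed Jordan disk with $Q_j$ in its interior, and
$Y_{n+1}$ lies in the interior of $f^{-1}(Y_n)$. Choose $Y'_n$ in the same way.

We construct orientation preserving homeomorphisms $\phi_n$ such that
\[
\phi_n=b\ \text{ on $\Gamma$ and near $\infty$},\qquad
\phi_n(Y_{n,j})=Y'_{n,j},\qquad \phi_n(c)=c'.
\]
The map $\phi_0$ exists because the graphs match. Given $\phi_n$, let
$\tilde\phi$ be its lift. By \eqref{eq.lift}, $\tilde\phi=b$ on $\Gamma$, so
$\tilde\phi(V_j)=V'_j$. Let $\tilde Y_j$ be the component of
$f^{-1}(Y_{n,j+1})$ containing $Q_j$. It is a closed Jordan disk that misses
$\Gamma$. It is the only component in $V_j$: for $j=0$ the preimage is
connected, and for $j\ne0$ we use \eqref{eq.sep}. Hence
$\tilde\phi(\tilde Y_j)=\tilde Y'_j$. We obtain $\phi_{n+1}$ by changing
$\tilde\phi$ inside the disks $\tilde Y_j$, so that $Y_{n+1,j}$ goes to
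$Y'_{n+1,j}$ and $c$ goes to $c'$.

Proposition \ref{prop.glue} now gives a homeomorphism $h$. By Proposition
\ref{prop.core}, this settles type (II).

\parag{Type (III): extension to the Siegel leaves.}
Let $\Delta_j\ni\alpha_j$ be the Siegel disks. For $r<1$, let $\Delta(r)$ be the
union of the images of $\{|w|\le r\}$ under Riemann maps from the unit disk to
the $\Delta_j$ that send $0$ to $\alpha_j$. Choose conformal maps
$\psi_0:(\Delta_j,\alpha_j)\to(\Delta'_j,\alpha'_j)$. Define
$\psi_n:\Delta\to\Delta'$ by $f'\circ\psi_{n+1}=\psi_n\circ f$. Each $\psi_n$
maps $\Delta_j$ to $\Delta'_j$ and $\Delta(r)$ to $\Delta'(r)$.

We have $f^{-1}(\Delta)=\Delta\sqcup(-\Delta)$, and $-\Delta$ misses
$Q=P\cup\Delta$. Fix $r_n\nearrow1$, and choose the nests so small that $Y_n$
misses $-\Delta(r_n)$ and $Y'_n$ misses $-\Delta'(r_n)$. In the inductive step,
the set $-\Delta(r_{n+1})$ has one component inside each disk $-\tilde Y_j$.
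This disk lies in $f^{-1}(Y_n)$, and $\tilde\phi$ maps it to $-\tilde Y'_j$. So
by a further change inside these disks we can arrange that, for all $n\ge1$,
\[
\phi_n(z)=-\psi_n(-z)\qquad\text{on }-\Delta(r_n).
\]

Extend $h$ to $\hat\Delta$ by $\pi_n(h(\zhat))=\psi_n(z_{-n})$. We check
continuity at a point $\hat w\in\hat\Delta$. Take $N$ so large that $w_0$ is
interior to $\Delta(r_N)$. If $\zhat$ is close to $\hat w$, then
$z_0,\dots,z_{-N}\in\Delta(r_N)$. If $\zhat\notin\hat\Delta$, let $n>N$ be the
first index with $z_{-n}\notin\Delta$. Then $z_{-n}\in-\Delta(r_n)$, so
$\pi_n(h(\zhat))=-\psi_n(-z_{-n})$. Applying $f'$ repeatedly gives
$\pi_N(h(\zhat))=\psi_N(z_{-N})$. The same formula holds if
$\zhat\in\hat\Delta$. Thus $\pi_N\circ h$ is continuous at $\hat w$ for all
large $N$, and so is $h$. The inverse has the same form, so it is continuous
too. This settles type (III).

\parag{Infinitely renormalizable maps.}
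Choose matching ray graphs $\Gamma_n$ and $\Gamma'_n$, with
$f^{-1}(\Gamma_n)\subset\Gamma_{n+1}$, that exhaust the rational rays that do
not land alone. Choose $0<t_{n+1}\le t_n/2$ and put
$\Xi_n=\Gamma_n\cup\{G\ge t_n\}$. Let $Y_n$ be the union of the pieces of
$\Xi_n$ that meet the critical orbit. These sets decrease, and
$f(Y_{n+1})\subset Y_n$.

We have $\bigcap Y_n=J_\infty$. Indeed, $\bigcap Y_n\subset J_\infty$ because
each little Julia set is an intersection of puzzle pieces. Conversely,
$J_\infty$ misses $\Xi_n$. So each little Julia set of deep level misses
$\Xi_n$; being connected and meeting the critical orbit, it lies in $Y_n$.
After passing to a subsequence, $Y_n$ and $Y'_n$ are nests for $J_\infty$ and
$J'_\infty$.

The pieces of $\Xi_n$ and $\Xi'_n$ containing $f^i(0)$ and $(f')^i(0)$
correspond. To see this, note that the piece of $f^{-i-1}(\Xi_n)$ containing
$0$ is the only one invariant under $z\mapsto-z$. So it is determined by its
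angles, and the same is true of its image under $f^i$. We can therefore extend
$b|\Xi_n$ to an orientation preserving homeomorphism $B_n$ of $\C$ with
$B_n(Y_n)=Y'_n$ and $B_n(c)=c'$.

We construct $\phi_n$ such that $\phi_n=B_n$ on $Y_n$, and $\phi_n=b$ near
$\infty$ and on each ray segment from a point of $(\Xi_n\cap Y_n)\setminus K$
to $\infty$. Take $\phi_0=B_0$. Given $\phi_n$, its lift $\tilde\phi$ equals
$b$ on the preimages of these segments by \eqref{eq.lift}. By continuity
$\tilde\phi=B_{n+1}$ on the boundary of $f^{-1}(Y_n)$. Both maps send
$f^{-1}(Y_n)$ onto $(f')^{-1}(Y'_n)$, so we can define a homeomorphism by
\[
\phi_{n+1}=B_{n+1}\ \text{ on }f^{-1}(Y_n),\qquad
\phi_{n+1}=\tilde\phi\ \text{ elsewhere.}
\]
A ray segment from a point of $(\Xi_{n+1}\cap Y_{n+1})\setminus K$ to $\infty$
stays in $\Xi_{n+1}\cap f^{-1}(Y_n)$ until it reaches the potential $t_n/2$.
After that it is the preimage of a segment of the previous level. So
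$\phi_{n+1}=b$ on it, and the induction continues.

Proposition \ref{prop.glue} gives the homeomorphism
$\RR^\circ_c\to\RR^\circ_{c'}$. Lemma \ref{lem.shrink} gives the last
assertion. \QED

\section{Rigidity}

We now show that the topology of the regular part determines the type.

\begin{theorem}[Main Theorem]\label{thm.main}
Let $c,c'\in\C$ and let $h:\RR_c\to\RR_{c'}$ be a homeomorphism. Then $c$ has
the same type as $c'$ or as its complex conjugate $\overline{c'}$. If $h$
preserves orientation, then $c$ and $c'$ have the same type.
\end{theorem}

Combining this with the Structure Theorem gives the classification.

\begin{corollary}\label{cor.class}
Suppose that $f_c$ is not infinitely renormalizable, or that the combinatorial
class of $c$ is a point, or that the little Julia sets of $f_c$ and $f_{c'}$
shrink. Then there is an orientation preserving homeomorphism
$\RR_c\to\RR_{c'}$ if and only if $c$ and $c'$ have the same type. Under MLC
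this holds for all $c$ and $c'$.
\end{corollary}

For real parameters, combinatorial rigidity is known \cite{GS,L}. So if
$c,c'\in[-2,1/4]$ and $f_c$ has only repelling cycles, then $\RR_c$ and
$\RR_{c'}$ are homeomorphic only when $c=c'$. We will also obtain the following
two statements.

\begin{corollary}\label{cor.circ}
Two infinitely renormalizable maps are combinatorially equivalent if and only
if there is an orientation preserving homeomorphism
$\RR_c^\circ\to\RR_{c'}^\circ$.
\end{corollary}

\begin{corollary}\label{cor.nat}
If $\NN_c$ and $\NN_{c'}$ are homeomorphic, then $c$ has the same type as $c'$
or as $\overline{c'}$.
\end{corollary}

\parag{Remark.}
The case left open by Corollary \ref{cor.class} is the converse direction for
two distinct, combinatorially equivalent, infinitely renormalizable maps, when
the little Julia sets of one of them do not shrink. By Corollary
\ref{cor.circ}, the only obstacle is the set of regular points in
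$\hat J_\infty$, which we do not know how to describe.

\subsection{Combinatorics of periodic rays}

Let $c\in M$. For periodic angles, write $\theta\approx_c\eta$ if the two rays
land at the same point and, when that point is parabolic, along the same
repelling direction.

\begin{lemma}\label{lem.comb}
Suppose that $\approx_c$ and $\approx_{c'}$ coincide. Then either both maps
have a non-repelling cycle in $\C$ and $W(c)=W(c')$, or both have only
repelling cycles and are combinatorially equivalent.
\end{lemma}

\parag{Proof.}
Suppose that $f_c$ has a non-repelling cycle, and let $s$ be the center of
$W(c)$. The set $W(c)\cup\{c\}$ is connected. So a wake not rooted at $c$
contains $c$ if and only if it contains $s$. If a wake is rooted at $c$, then
by (W1) its portrait contributes to $\approx_c$ exactly when it contributes to
$\approx_s$. Hence $\approx_c$ equals $\approx_s$.

We may thus replace each parameter with a non-repelling cycle by the center of
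its component. The two parameters are now non-parabolic and lie in the same
wakes, so (W2) applies. \QED

\subsection{The end at infinity}

Let $W_0$ be the main hyperbolic component. For $c\in M\setminus\overline{W_0}$
both fixed points are repelling. The ray of angle $0$ lands at one of them,
$\beta$, and at least two rays land at the other, $\alpha$. Let $L_\beta$ be
the set of backward orbits that converge to $\beta$. It is a leaf (see the
proof of Lemma \ref{lem.periodic}). It is dense, because the iterated preimages
of any point of $\C$ accumulate at $\beta$.

A path $\gamma:[0,\infty)\to\RR_c$ \emph{diverges} if it eventually leaves
every compact subset of $\RR_c$.

\begin{lemma}\label{lem.beta}
Let $c\in M\setminus\overline{W_0}$. Then $G\to\infty$ along every divergent
path in $L_\beta$.
\end{lemma}

\parag{Proof.}
Let $T$ be the union of $\alpha$ and the rays landing there, so that $f(T)=T$.
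Let $V$ be the component of $\C\setminus T$ containing $0$. It contains $\beta$
and $-T$, and $c\notin\overline V$ \cite[\S2]{Mi}. Let $g$ be the branch of
$f^{-1}$ on $\overline V$ that fixes $\beta$. It maps $V$ onto one of the
sectors cut off by $-T$, so $g(\overline V)\subset V$. By Schwarz's lemma,
$g^n\to\beta$. Thus
\[
\sigma(z)=(z,g(z),g^2(z),\dots)
\]
embeds $\overline V$ as a closed subset of $\RR_c$ contained in $L_\beta$. The
set $\sigma(V)$ is a plaque, and $L_\beta=\bigcup_{k\ge0}\fhat^k\sigma(V)$.

Fix $r>0$. Let $C$ be the closure in $\NN_c$ of
$\{G\le r\}\cap\bigcup_{k\ge0}\fhat^k\sigma(\partial V)$. The first $k+1$
coordinates of a point of $\fhat^k\sigma(\partial V)$ lie in $T$. So taking the
closure only adds points of $\hat T$. Such a point either has $G>0$ or is the
lift of the repelling point $\alpha$, and in both cases it is regular. Hence
$C$ is a compact subset of $\RR_c$.

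Let $\gamma$ be a divergent path in $L_\beta$. After discarding an initial
segment, it avoids the compact set $C\cup\{G=r\}$. Suppose that $G<r$ on
$\gamma$. The path starts in some plaque $\fhat^k\sigma(V)$ and never meets
$\fhat^k\sigma(\partial V)$, so it stays in this plaque. It therefore stays in
the compact set $\fhat^k\sigma(\overline V\cap\{G\le r\})$, a contradiction. So
$G>r$ on $\gamma$. \QED

In the next two lemmas, $c\in M$, $c'\in M\setminus\overline{W_0}$, and
$h:\RR_c\to\RR_{c'}$ is a homeomorphism.

\begin{lemma}\label{lem.end}
For every $r>0$ there is $t>0$ with $h(\{G>t\})\subset\{G'>r\}$. The analogous
statement holds for $h^{-1}$.
\end{lemma}

\parag{Proof.}
Choose $t>0$ such that $G\le t$ on the compact set $h^{-1}(\{G'=r\})$. Then
$h(\{G>t\})$ is open and connected, and it misses $\{G'=r\}$. It contains a
point $h(\that,s_0)$ of the dense leaf $L'_\beta$. The path
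$s\mapsto h(\that,s)$, $s\ge s_0$, lies in this leaf and diverges. By Lemma
\ref{lem.beta} it enters $\{G'>r\}$. This proves the first statement.

Given $t>0$, choose $r$ such that $G'<r$ on $h(\{G=t\})$. The connected set
$h^{-1}(\{G'>r\})$ misses $\{G=t\}$, and by the first statement it contains
points of arbitrarily large potential. So it lies in $\{G>t\}$. \QED

\begin{lemma}\label{lem.affine}
There are $a=\pm2^k$ with $k\in\Z$, an element $\tau\in\sol$, and continuous
real functions $u,v$ such that, for all large $s$,
\[
h(\that,s)=\bigl(a\that+\tau+\iota(u(\that,s)),\ v(\that,s)\bigr).
\]
If $h$ preserves orientation, then $a>0$.
\end{lemma}

\parag{Proof.}
By Lemma \ref{lem.end}, the angle of $h$ is a continuous map
$F:\sol\times(t,\infty)\to\sol$ for some $t$. A continuous map
$\sol\to\R/\Z$ is uniformly close to one that depends on a single coordinate
$\theta_{-n}$. So it is homotopic to $\that\mapsto(a\that)_0$ for some
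$a\in\Z[1/2]$. Hence the zeroth coordinate of $F$ is $(a\that)_0+u$ modulo $1$,
with $u$ real and continuous. The map $F-a\that-\iota(u)$ sends a connected
space into the totally disconnected subgroup $\{\theta_0=0\}$. It is therefore
a constant $\tau$.

The same argument for $h^{-1}$ gives a number $a'$. Composing the two formulas,
we see that $(1-a'a)\sol$ lies in one coset of $\iota(\R)$. Nonzero elements of
$\Z[1/2]$ act surjectively on $\sol$, so $a'a=1$ and $a=\pm2^k$.

On a path component of $\{G>t\}$, with coordinates $(x,s)$, the map $h$ reads
$(x,s)\mapsto(ax+u,v)$. The functions $u$ and $v$ are bounded on a horizontal
line, and $v\to\infty$ as $s\to\infty$. So the image of this line runs from
left to right exactly when $a>0$, and the region above the line goes to the
region above its image. Thus $h$ preserves orientation there exactly when
$a>0$. \QED

\subsection{Topology of periodic leaves}

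For $c\in M$, put
\[
E_c=\{(\that,\hat\eta)\in\sol\times\sol:\
\text{the rays $\that$ and $\hat\eta$ lie in the same leaf of }\RR_c\}.
\]
Since $\fhat$ permutes the leaves, $2E_c=E_c$. For $\tau\in\sol$ we write
$E_c+\tau$ for the translate of $E_c$ by $(\tau,\tau)$.

\begin{proposition}\label{prop.E}
In the situation of Lemma \ref{lem.affine}, if $a>0$ then $E_c=E_{c'}$.
\end{proposition}

\parag{Proof.}
The map $h$ sends the leaf of the ray $\that$ onto the leaf of the ray
$2^k\that+\tau$. Hence $E_{c'}=2^kE_c+\tau=E_c+\tau$. Doubling this identity
gives
\[
E_{c'}=2E_{c'}=E_c+2\tau=E_{c'}+\tau .
\]
Therefore $E_c=E_{c'}-\tau=E_{c'}$. \QED

\begin{lemma}\label{lem.periodic}
Let $\theta$ and $\eta$ be periodic angles, with periodic lifts $\that$ and
$\hat\eta$. Then $(\that,\hat\eta)\in E_c$ if and only if
$\theta\approx_c\eta$.
\end{lemma}

\parag{Proof.}
Let $k$ be a common period, and let $p$ be the landing point of the ray
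$\theta$. If $p$ is repelling, let $L$ be the set of backward orbits with
$z_{-kn}\to p$. If $p$ is parabolic, let $L$ be the set of those for which
$z_{-kn}\to p$ along the same repelling direction as the ray.

The K\oe nigs coordinate, or the repelling Fatou coordinate, identifies $L$
conformally with $\C$, as an open subset of a leaf (compare \cite[\S4]{LM}). A
connected Riemann surface that properly contains $\C$ is the sphere. A leaf is
not a sphere, since $\pi_0$ is a non-constant holomorphic function on it. So
$L$ is a whole leaf. It contains the ray $\that$, and it contains the ray
$\hat\eta$ exactly when $\theta\approx_c\eta$. \QED

It remains to recognize types (I) and (III).

\begin{lemma}\label{lem.types}
\begin{enumerate}[\rm(a)]
\item $c\notin M$ if and only if every continuum in $\RR_c$ embeds in the
plane.
\item For $c\in M$, the map $f_c$ has a Siegel disk if and only if $\RR_c$ has
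a nowhere dense leaf.
\end{enumerate}
\end{lemma}

\parag{Proof.}
(a) If $c\in M$, then $\RR_c$ contains a copy of $\sol$. This does not embed in
the plane, because $\check H^1(\sol;\Z)=\Z[1/2]$ is not free. If $c\notin M$,
the disk $D=\{G<G(c)\}$ contains no critical value of any iterate. So the sets
$\pi_n^{-1}(D)$ are products of $D$ with a Cantor set. They form an increasing
open cover of $\RR_c$, and hence each continuum embeds in $D$.

(b) Suppose that there is no Siegel disk. Then either $K$ has empty interior or
$P$ is countable. In the first case every plaque meets $\{G>0\}$. In the
second, every leaf has a point with $z_0\notin P$, and we can lift a path in
$\C\setminus P$ from $z_0$ to $\C\setminus K$. So each leaf contains a path
component of the open set $\{0<G<\infty\}$, and is dense in that set.

Suppose that $\Delta_0$ is a periodic Siegel disk, and let
$L=\{\zhat\in\hat\Delta:z_0\in\Delta_0\}$. The inverse branches along $L$ are
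isometries of Siegel disks and do not shrink. By the Shrinking Lemma, a plaque
that meets $L$ lies over a Siegel disk, and so is contained in $L$. Thus $L$ is
a leaf. Every point of $L$ is a limit of regular backward orbits that pass
through $-\Delta$. These are not in the closure of $L$, because $-\Delta$
misses $\overline\Delta$. So $L$ is nowhere dense. \QED

\parag{Proof of the Main Theorem.}
By Lemma \ref{lem.types}(a) we may assume $c,c'\in M$. By Lemma
\ref{lem.types}(b), both maps have a Siegel disk or neither has. If both
parameters lie in $\overline{W_0}$, they therefore have the same type.

Otherwise, replacing $h$ by $h^{-1}$ if necessary, we may assume
$c'\notin\overline{W_0}$ and apply Lemma \ref{lem.affine}. If $a<0$, which does
not happen when $h$ preserves orientation, we compose $h$ with complex
conjugation $\RR_{c'}\to\RR_{\overline{c'}}$. This replaces $c'$ by
$\overline{c'}$ and $a$ by $-a$. So assume $a>0$. By Proposition \ref{prop.E},
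$E_c=E_{c'}$. By Lemma \ref{lem.periodic}, the relations $\approx_c$ and
$\approx_{c'}$ coincide. By Lemma \ref{lem.comb}, $c$ and $c'$ have the same
type. \QED

\parag{Proof of Corollary \ref{cor.circ}.}
One direction is part of the Structure Theorem. For the other, recall that the
compact set $J_\infty$ contains no periodic point. So $\RR_c^\circ$ contains
the set $\{0<G<\infty\}$, the leaves of all periodic points, and the compact
sets used in Lemma \ref{lem.beta}. The proofs of Lemmas
\ref{lem.beta}--\ref{lem.affine}, Proposition \ref{prop.E} and Lemma
\ref{lem.periodic} therefore apply to $\RR^\circ_c$, with its path components
as leaves. We conclude by Lemma \ref{lem.comb}. \QED

\parag{Proof of Corollary \ref{cor.nat}.}
It suffices to characterize the regular points of $\NN_c$ topologically. A
regular point has a neighborhood in which its component is a plaque, and so
embeds in the plane.

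Let $\zhat$ be irregular. Any neighborhood of $\zhat$ contains $\pi_N^{-1}(D)$
for some $N$ and some closed disk $D$ about $z_{-N}$. The backward orbits that
follow the pull-backs of $D$ along $\zhat$ form a continuum containing $\zhat$.
Infinitely many steps of this pull-back have degree two. The set $P$ is nowhere
dense, being countable or contained in $J$. So $D\setminus P$ contains a disk,
and this disk has uncountably many disjoint lifts in the continuum. Hence the
component of $\zhat$ does not embed in the plane.

A homeomorphism $\NN_c\to\NN_{c'}$ thus maps $\RR_c$ onto $\RR_{c'}$, and the
Main Theorem applies. \QED

\end{document}
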